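\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lz}{(\!(z^{-1})\!)}
\newcommand{\Pz}{[\![z^{-1}]\!]}
\newcommand{\step}[1]{\smallskip\noindent\fbox{#1}\ }

\title{A short proof of non-degeneracy for Kac--Moody 2-categories}
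\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 2-category defined by generators and relations can be smaller than its presentation suggests. Khovanov and Lauda conjectured that this does not happen for the 2-category categorifying a symmetrizable Kac--Moody algebra, and Webster proved their conjecture.

We give a shorter proof. We restate Rouquier's inversion relation as a property of a lattice of Laurent series, which can be computed locally on the affine line. This constructs categorical actions on cyclotomic quotients, and on their tensor products, without diagrammatic calculation.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov and Lauda \cite{KL3} and Rouquier \cite{Ro} attached a graded 2-category $\U$ to each symmetrizable Kac--Moody algebra $\g$. It is not hard to bound $\U$ from above, and Khovanov and Lauda wrote down a spanning set for each space of 2-morphisms. They called $\U$ \textbf{non-degenerate} if these sets are bases. They proved this for $\mathfrak{sl}_n$, and showed that it identifies the Grothendieck ring of $\U$ with Lusztig's integral form $\dot{\mathbf U}$ of the modified quantum group.

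The natural source of lower bounds is representations. Kang and Kashiwara \cite{KK} and Webster \cite{We1} showed that $\U$ acts on modules over cyclotomic KLR algebras, but these actions vanish at weights outside the Tits cone. Webster \cite{We2} overcame this with categorified tensor products of a highest and a lowest weight module, in which the dots on the two factors have different eigenvalues. Dupont \cite{Du} treated the simply-laced case by rewriting. The simplest general proof we know of is due to Brundan, Wang and Webster \cite[\S5.2]{BWW}. Our purpose is to give a simpler one.

\begin{itheorem}\label{A}
Let $\Bbbk$ be a commutative ring. For every symmetrizable Cartan datum, finite or infinite, and every homogeneous choice of the polynomials $Q_{ij}\in\Bbbk[u,v]$, the 2-category $\U$ is non-degenerate. If $\Bbbk$ is a field, or more generally a local ring, its Grothendieck ring is $\dot{\mathbf U}$.
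\end{itheorem}

This is \cite[Theorem A]{We2}, without the assumption made there that the symmetrizers $d_i$ are invertible. The assertion about Grothendieck rings comes from \cite{KL3}, where $\Bbbk$ is a field. It does need a restriction on $\Bbbk$: over $\mathbb Q\times\mathbb Q$ one gets two copies of $\dot{\mathbf U}$.

We keep Webster's choice of test representations and change the way they are built. In Rouquier's presentation, the only difficult relation says that a certain map comparing $E_iF_i$ with $F_iE_i$ is invertible. We show that this amounts to a statement about the position of a lattice in a space of Laurent series. For a cyclotomic quotient, the lattice has an evident generator. For a tensor product, it is found by localizing at the spectrum of each factor in turn, and this gives:

\begin{itheorem}\label{B}
Let $\C^1,\C^2$ be categorical actions of $\g$ with finite-dimensional morphism spaces. Suppose that the dots are invertible on $\C^1$ and nilpotent on $\C^2$. Then $\C^1\otimes\C^2$ carries a categorical action with $E_i=E_i^1\oplus E_i^2$ and $F_i=F_i^1\oplus F_i^2$. The KLR algebra acts on the summand $(E^1)^n$ of $E^n$ as it does in $\C^1$, and the bubble series of $M^1\otimes M^2$ is the product of those of $M^1$ and $M^2$.
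\end{itheorem}

The argument compares with earlier work as follows.
\begin{enumerate}
\item Theorem \ref{B} replaces the coproduct 2-functors of \cite{We2} and \cite[Theorem 4.2]{BWW}, an idea which goes back to \cite{BSW1}. Our formula for the crossing is the one used for such coproducts. The 2-functors carry more information, but at a cost. In \cite{We2} one finds formulas for the leftward cups and caps and checks the relations one by one. In \cite{BWW} the functor is a variant of one built for 2-iquantum groups. Here these formulas and checks are replaced by a localization of $K[z]$-modules.
\item Proposition \ref{cyc} is the theorem of \cite{KK}. We prove it rather than quote it, since the lattice criterion condenses Kang and Kashiwara's argument to about a page. The criterion itself is modelled on their exact sequences and on the generating functions of \cite{BSW2}.
\item No unfurled Dynkin diagrams, completions or transcendental eigenvalues are needed. On our test objects, the bubbles act by the coefficients of a polynomial that we are free to choose.
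\end{enumerate}
The final reductions are not new: the reduction to upward strands follows \cite{KL3}, and the change of base ring follows \cite{We2}. Everything we quote is stated in Section \ref{bg}. Section \ref{nd} gives the argument, and the three longer proofs are in Section \ref{pf}.

\section{Background}\label{bg}

Fix a generalized Cartan matrix $(c_{ij})_{i,j\in I}$ and positive integers $d_i$ with $d_ic_{ij}=d_jc_{ji}$. Let $Y$ be the weight lattice of any realization, and write $\la_i=\alpha_i^\vee(\la)$. For $i\ne j$, fix $Q_{ij}(u,v)=Q_{ji}(v,u)\in\Bbbk[u,v]$, homogeneous of degree $-2d_ic_{ij}$ when $\deg u=2d_i$ and $\deg v=2d_j$, with $t_{ij}=Q_{ij}(1,0)$ a unit. Put $Q_{ii}=0$. For $i\neq j$, homogeneity gives
\begin{equation}\label{axes}
Q_{ij}(u,0)=t_{ij}u^{-c_{ij}},\qquad Q_{ij}(0,v)=t_{ji}v^{-c_{ji}}.
\end{equation}
The definition of $\U$ and Theorem \ref{quoted} apply in this generality. Otherwise, until \S\ref{pfA}, \emph{$I$ is finite and $\Bbbk=K$ is an algebraically closed field}.

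\subsection{The KLR algebra}

The algebra $R_n$ is generated by orthogonal idempotents $e(\bi)$ for $\bi\in I^n$, with sum $1$, dots $x_1,\dots,x_n$, and crossings $\tau_1,\dots,\tau_{n-1}$. Dots commute with each other and with the idempotents, $\tau_ke(\bi)=e(s_k\bi)\tau_k$, and generators on disjoint strands commute. With $\delta_k=\sum_{i_k=i_{k+1}}e(\bi)$, the remaining relations are
\begin{gather*}
x_{k+1}\tau_k-\tau_kx_k=\tau_kx_{k+1}-x_k\tau_k=\delta_k,\qquad
\tau_k^2e(\bi)=Q_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\bi)=\delta_{i_k,i_{k+2}}
\frac{Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})-Q_{i_ki_{k+1}}(x_k,x_{k+1})}{x_{k+2}-x_k}e(\bi).
\end{gather*}
Let $\A_n$ be the skew group algebra of $S_n$ over $\bigoplus_{\bi}K(x_1,\dots,x_n)e(\bi)$. For each pair $i\neq j$, let one of $P_{ij},P_{ji}$ be the corresponding $Q$ and let the other be $1$.

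\begin{theorem}[{\cite[\S2.3]{KL1}, \cite[\S3.2]{Ro}}]\label{klr}
For any choice of reduced words, the elements $x_1^{r_1}\cdots x_n^{r_n}e(\bi)\tau_w$, $w\in S_n$, form a basis of $R_n$. There is an embedding $R_n\subset\A_n$ with
\[
\tau_ke(\bi)=\begin{cases}(x_{k+1}-x_k)^{-1}(1-s_k)e(\bi)&i_k=i_{k+1},\\ s_kP_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi)&i_k\ne i_{k+1}.\end{cases}
\]
\end{theorem}

We regard $R_n$ as the subalgebra of $R_{n+1}$ on the first $n$ strands. In any $R_n$, let $e_i$ be the sum of the $e(\bi)$ whose last entry is $i$. Sorting the basis by the double cosets $S_n$ and $S_ns_nS_n$ gives the usual Mackey isomorphism of $R_n$-bimodules (see \cite[\S3]{KK}):
\begin{equation}\label{mackey}
(R_ne_j\otimes_{R_{n-1}}e_iR_n)\oplus\delta_{ij}R_n[z]\xrightarrow{\ \sim\ }e_iR_{n+1}e_j,\qquad
(r\otimes r',p)\mapsto e_i\big(r\tau_nr'+p(x_{n+1})\big)e_j.
\end{equation}
The first summand is absent if $n=0$.

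\subsection{Categorical actions}

We use Rouquier's presentation, in the conventions of \cite{Br}. The objects of $\U$ are the weights. Its 1-morphisms are generated by $E_i1_\la\colon\la\to\la+\alpha_i$ and $F_i1_\la\colon\la\to\la-\alpha_i$. Its 2-morphisms are generated by
\[
x\colon E_i\to E_i,\quad \tau\colon E_iE_j\to E_jE_i,\quad \eta\colon1_\la\to F_iE_i1_\la,\quad \eps\colon E_iF_i1_\la\to1_\la,
\]
of degrees $2d_i$, $-d_ic_{ij}$, $d_i(1+\la_i)$ and $d_i(1-\la_i)$. The relations are:
\begin{enumerate}
\item[(KM1)] $\eta$ and $\eps$ are the unit and counit of an adjunction.
\item[(KM2)] $x$ and $\tau$ satisfy the KLR relations on the products $E_\bi=E_{i_n}\cdots E_{i_1}$.
\item[(KM3)] The mate $\sigma=(F_jE_i\eps)(F_j\tau F_j)(\eta E_iF_j)\colon E_iF_j\to F_jE_i$ is invertible for $i\neq j$. For $i=j$, the following map is invertible, where $x$ acts on the factor $E_i$:
\[
\rho=\begin{cases}(\sigma,\eps,\eps x,\dots,\eps x^{\la_i-1})\colon E_iF_i1_\la\to F_iE_i1_\la\oplus1_\la^{\oplus\la_i}&\la_i\ge0,\\
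(\sigma,\eta,x\eta,\dots,x^{-\la_i-1}\eta)\colon E_iF_i1_\la\oplus1_\la^{\oplus-\la_i}\to F_iE_i1_\la&\la_i\le0.\end{cases}
\]
\end{enumerate}
For $i=j$, taking the mate of the first KLR relation shows that (KM1) and (KM2) imply
\begin{equation}\label{slide}
x\sigma-\sigma x=\eta\eps.
\end{equation}
The relations see a weight only through the integers $\la_i$. So by a \textbf{categorical action} we mean an additive $K$-linear category $\bigoplus_{\mu\in\Z^I}\C_\mu$ with functors and natural transformations satisfying (KM1--3). It is a representation of $\U$ for every realization. We write $E=\bigoplus_iE_i$.

Let $w,w'$ be words in the $E_i$ and $F_i$, with the weight $\la$ at the far right. For each matching of their letters compatible with labels and orientations, fix a minimal diagram. This has no dots or closed components, no arc in it crosses itself, and no two arcs cross twice. Its degree depends only on the matching. The set $\B(w,w')$ consists of these diagrams, with any number of dots at a fixed place on each arc, multiplied on a fixed side by a monomial in the bubbles. There is one bubble generator of degree $2d_ir$ for each $i\in I$ and $r\geq1$.

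\begin{theorem}\label{quoted}
\begin{enumerate}
\item \cite[Main Theorem]{Br} $\U$ is isomorphic to the Khovanov--Lauda 2-category. In particular, $F_i$ is also left adjoint to $E_i$, with unit $1_\la\to E_iF_i1_\la$ of degree $d_i(1-\la_i)$, and both sideways crossings have degree $0$.
\item \cite[Theorem 2.3]{Br} Let $\U'$ be defined using the polynomials $t_{ij}^{-1}t_{ji}^{-1}Q_{ij}$. There is an isomorphism $\U'\cong\U^{\mathrm{op}}$, reversing 2-morphisms, which negates weights, exchanges $E_i$ with $F_i$, and exchanges the dot with its mate.
\item \cite[Proposition 3.11]{KL3}, \cite[\S8]{BE} Over any commutative ring, $\B(w,w')$ spans $\Hom(w1_\la,w'1_\la)$.
\item \cite[Theorems 1.1, 1.2]{KL3} If $\Bbbk$ is a field and $\U$ is non-degenerate, the canonical map from $\dot{\mathbf U}$ to the split Grothendieck ring of the graded idempotent completion of $\U$ is an isomorphism. (For general parameters, see also \cite{BE} and \cite[\S6]{BWW}.)
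\end{enumerate}
\end{theorem}

\section{The proof of non-degeneracy}\label{nd}

\subsection{The inversion relation and lattices}

Suppose we are given vector spaces $A,B,C$, operators $x$ on $A$ and $B$, and maps $\sigma\colon A\to B$, $\eps\colon A\to C$ and $\eta\colon C\to B$ satisfying \eqref{slide}. The main example is
\begin{equation}\label{ABC}
A=\Hom(T,E_iF_iM),\qquad B=\Hom(T,F_iE_iM),\qquad C=\Hom(T,M),
\end{equation}
for objects $T,M$ in a category where (KM1) and (KM2) hold. Given $\ell\in\Z$, define $\rho$ as in (KM3), with $\ell$ in place of $\la_i$.

Let $z$ act on $B$ by $x$, and on $N=A\oplus C[z]$ by $z(v,p)=(xv,\,zp+\eps v)$. Define
\begin{align*}
\theta&\colon N\to B,&\theta\Big(v,\sum_rc_rz^r\Big)&=\sigma v+\sum_rx^r\eta c_r,\\
f&\colon N\to C\Lz,& f(v,p)&=p+\eps(z-x)^{-1}v=p+\sum_{r\geq0}(\eps x^rv)z^{-r-1}.
\end{align*}
Both maps are $K[z]$-linear; for $\theta$ this is exactly \eqref{slide}. We call the $K[z]$-module $L=f(\ker\theta)$ the \textbf{lattice} of these data. Put $O_\ell=z^{-\ell-1}C\Pz$.

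\begin{lemma}\label{crit}
The map $\rho$ is bijective if and only if $\theta$ is surjective, $f$ is injective on $\ker\theta$, and $C\Lz=L\oplus O_\ell$.
\end{lemma}

\begin{proof}
Together, the three conditions say that $(\theta,f)\colon N\to B\oplus C\Lz/O_\ell$ is bijective. If $\ell\ge0$, the second component of this map records $p$ and $\eps v,\dots,\eps x^{\ell-1}v$. If $\ell\le0$, it records the terms of $p$ of degree at least $-\ell$. In both cases the map is block triangular, and its diagonal blocks are $\rho$ and an identity map.
\end{proof}

Call a series \textbf{monic of degree} $-\ell$ if it has the form $z^{-\ell}(1+b_1z^{-1}+\cdots)$. If the $b_r$ are operators on $C$, such a series $\Phi$ is an automorphism of $C\Lz$ carrying $O_0$ onto $O_\ell$. Hence $\Phi C[z]$ is a complement to $O_\ell$.

Apply the lemma in $\U$ itself, with $T=M=1_\la$. There is a unique $(\eta',p)\in\ker\theta$ whose image under $f$ is monic of degree $-\la_i$. We call this image the \textbf{bubble series}, and write it as
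\[
\Phi_i=z^{-\la_i}\Big(1+\sum_{r\ge1}b_{i,r}z^{-r}\Big),\qquad b_{i,r}\in\End(1_\la).
\]
The map $(\theta,f)$ is homogeneous when $\deg z=2d_i$ and its summands are suitably shifted. By uniqueness, $b_{i,r}$ is therefore homogeneous of degree $2d_ir$. (In fact $\eta'$ is the leftward cup and the $b_{i,r}$ are the clockwise bubbles, but we will not need this.)

\begin{corollary}\label{bubble}
In a categorical action, the lattice of \eqref{ABC} is $\Phi_iC[z]$. When $T=M$, the action of $\Phi_i$ on $M$ is the only element of the lattice which is monic of degree $-\la_i$, where $\la$ is the weight of $M$.
\end{corollary}

\begin{proof}
For $c\in C$ we have $(\eta'c,pc)\in\ker\theta$, so $\Phi_iC[z]\subset L$. Both spaces are complements to $O_{\la_i}$, and both claims follow.
\end{proof}

\subsection{Cyclotomic quotients}

Choose a monic polynomial $\kappa_i\in K[z]$ for each $i$. Let $J_n\subset R_n$ be the two-sided ideal generated by $\kappa=\sum_\bi\kappa_{i_1}(x_1)e(\bi)$, with $J_0=0$, and put $\bar R_n=R_n/J_n$. Let $\mathcal L(\kappa)$ be the direct sum over $n$ of the categories of finite-dimensional right $\bar R_n$-modules. The block of $\bar R_n$ containing $e(\bi)$, indexed by the orbit $S_n\bi$, is given the weight $\mu_i=-\deg\kappa_i+\sum_kc_{ii_k}$. Put
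\[
E_iM=M\otimes_{\bar R_n}e_i\bar R_{n+1},\qquad F_iM=Me_i.
\]
Let $\eta,\eps$ be the usual adjunction, and let $x,\tau$ act by left multiplication by $x_{n+1},\tau_{n+1}$. Write $V$ for the module $\bar R_0=K$. Then $E^nV=\bar R_n$, and $R_n$ acts on it by left multiplication.

\begin{proposition}\label{cyc}
The algebras $\bar R_n$ are finite-dimensional, $\mathcal L(\kappa)$ is a categorical action, and $\Phi_i$ acts on $V$ by $\kappa_i(z)$. The dots are invertible if all $\kappa_i(0)\neq0$, and nilpotent if all $\kappa_i$ are powers of $z$.
\end{proposition}

The proof is in \S\ref{pfcyc}.

\begin{corollary}\label{hw}
For any integers $m_i\geq0$, there is a categorical action $\mathcal H(m)$ with finite-dimensional morphism spaces and nilpotent dots, containing an object $W$ of weight $(m_i)$ with $\End(W)=K$ and $EW=0$. On $W$ we have $\Phi_i=z^{-m_i}$.
\end{corollary}

\begin{proof}
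Form $\mathcal L(\kappa)$ for $\U'$, with $\kappa_i=z^{m_i}$. By Theorem \ref{quoted}(2), its opposite category is a representation of $\U$. We take $W=V$.

For $T=M=W$ we have $B=0$, so the lattice $\Phi_iK[z]$ equals $f(N)$. This contains $1$, and it lies in $K[z^{\pm1}]$ because the dot is nilpotent. So $\Phi_i$ is a unit of $K[z^{\pm1}]$, and it is monic of degree $-m_i$.
\end{proof}

\subsection{Non-degeneracy}

By $\C^1\otimes\C^2$ we mean the additive envelope of the category whose objects are pairs $M^1\otimes M^2$ and whose morphism spaces are tensor products. Weights are added. Theorem \ref{B}, which is proved in \S\ref{pfB}, now provides enough representations to handle upward strands. Let $\Pi$ be the graded polynomial ring on symbols $b_{i,r}$.

\begin{proposition}\label{up}
For every weight $\la$, the map $R_n\otimes\Pi\to\bigoplus_{\bi,\bj\in I^n}\Hom(E_\bi1_\la,E_\bj1_\la)$ is injective.
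\end{proposition}

\begin{proof}
Let $y\neq0$ be an element of $R_n\otimes\Pi$, involving only the $b_{i,r}$ with $r\le s$. Choose values $\beta_{i,r}\in K$ for these variables so that $y(\beta)\in R_n$ is non-zero, and write $y(\beta)=\sum g_{\bi,w}e(\bi)w$ in $\A_n$. Choose $u\in(K^\times)^n$, with distinct entries, at which some $g_{\bi,w}$ is non-zero.

The formulas of Theorem \ref{klr} make the functions on the finite set $I^n\times S_nu$ into an $R_n$-module. Since $S_n$ acts freely on this set, $y(\beta)$ acts non-trivially. On the other hand, $\prod_k(x_1-u_k)$ acts by zero. So $y(\beta)\neq0$ in $\bar R_n$ whenever every $\kappa_i$ is divisible by $g(z)=\prod_k(z-u_k)$.

Take $\ell>n+s$ such that all $m_i=\ell+\la_i$ are non-negative. There are monic polynomials $g_i$, with constant term $1$, such that
\[
\kappa_i=gg_i=z^\ell+\beta_{i,1}z^{\ell-1}+\dots+\beta_{i,s}z^{\ell-s}+\cdots,
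\]
because this condition fixes only the top $s+1$ coefficients of $g_i$. Then $\kappa_i(0)\ne0$, so Theorem \ref{B} applies to $\mathcal L(\kappa)\otimes\mathcal H(m)$.

The object $V\otimes W$ has weight $\la$ and bubble series $\kappa_i(z)z^{-m_i}$. So $b_{i,r}$ acts on it by $\beta_{i,r}$ for $r\le s$. Since $EW=0$, we have $E^n(V\otimes W)=\bar R_n\otimes W$. On this object $y$ acts as left multiplication by $y(\beta)$, which is non-zero.
\end{proof}

Theorem \ref{A} follows by counting dimensions; we do this in \S\ref{pfA}.

\section{Proofs}\label{pf}

\subsection{Proof of Proposition \ref{cyc}}\label{pfcyc}\leavevmode

\step{The spectrum of the dots.}
Let $\phi_le(\bi)$ be $\tau_le(\bi)$ if $i_l\neq i_{l+1}$, and $s_le(\bi)=(1-(x_{l+1}-x_l)\tau_l)e(\bi)$ otherwise. Then $\phi_l\in R_n$, and computing in $\A_n$ shows that $J_n$ contains
\[
\phi_{k-1}\cdots\phi_1\,\kappa\,\phi_1\cdots\phi_{k-1}e(\bi)=\kappa_{i_k}(x_k)\prod_{l<k,\ i_l\ne i_k}Q_{i_li_k}(x_l,x_k)\,e(\bi).
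\]
The leading coefficient in $x_k$ is a non-zero scalar. By induction on $k$, all dots are algebraic over $K$ in $\bar R_n$, so this algebra is finite-dimensional.

Moreover, in a joint eigenvalue $(u_1,\dots,u_n)$ of the dots on $e(\bi)\bar R_n$, each $u_k$ is a root of $\kappa_{i_k}$ or of some $Q_{i_li_k}(u_l,-)$ with $l<k$ and $i_l\neq i_k$. In the second case, \eqref{axes} shows that $u_k=0$ if and only if $u_l=0$. The last sentence of the proposition follows by induction on $k$.

\step{The cyclotomic ideal.}
Put $T_n=\tau_n\cdots\tau_1\,\kappa\,\tau_1\cdots\tau_n\in R_{n+1}$. It commutes with all idempotents $e(\bi)$. Let $R'$ and $R''$ be the subalgebras of $R_{n+1}$ generated by all idempotents and dots, together with $\tau_2,\dots,\tau_n$ and $\tau_1,\dots,\tau_{n-1}$ respectively. We claim that
\begin{equation}\label{ideal}
J_{n+1}=R_{n+1}J_n+J_nR_{n+1}+R''T_n.
\end{equation}
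This is clear for $n=0$, so let $n\geq1$. Sorting the basis of Theorem \ref{klr} by $w^{-1}(1)$, and then by whether $w(1)=n+1$, gives
\[
R_{n+1}=\sum_{k=0}^nR'\tau_1\cdots\tau_k,\qquad R_{n+1}=R''R'+R''\tau_n\cdots\tau_1.
\]
Now $\kappa$ commutes with $R'$, and $\kappa\tau_1\cdots\tau_k\in J_n$ for $k<n$. So the first equation gives $J_{n+1}=R_{n+1}J_n+R_{n+1}\kappa\tau_1\cdots\tau_n$. By the second, the last term lies in $R''\kappa R_{n+1}+R''T_n$. Since $R''\kappa\subset J_nR_{n+1}$, this proves \eqref{ideal}.

Conditions (KM1) and (KM2) hold by construction. The functors $E_iF_j$, $F_jE_i$ and the identity are given by the bimodules
\[
A=\bar R_ne_j\otimes_{\bar R_{n-1}}e_i\bar R_n,\qquad B=e_i\bar R_{n+1}e_j,\qquad C=\bar R_n.
\]
The map $\sigma$ is $r\otimes r'\mapsto r\tau_nr'$. For $i=j$, we also have $\eps(r\otimes r')=rr'$ and $\eta(r)=re_i$, and the dot acts by $r\otimes r'\mapsto r\otimes x_nr'$ on $A$ and by left multiplication by $x_{n+1}$ on $B$.

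Divide \eqref{mackey} by the images of $J_n$ acting on the left and on the right, and compare with \eqref{ideal}. For $i\ne j$ we have $e_iR''T_ne_j=0$, so $\sigma$ is an isomorphism. For $i=j$, the map \eqref{mackey} induces $\theta$. We conclude that $\theta$ is surjective and that
\[
\ker\theta=\bar R_n[z]\,t,
\]
where $t\in N$ is the image of the element corresponding to $T_ne_i$ under \eqref{mackey}.

\step{The lattice.}
It remains to compute $f(t)$. Write $\tau_n=\omega+\delta_n(z-x_n)^{-1}$ in $\A_{n+1}$, where $z=x_{n+1}$. Then $\omega$ is $s_n$ times a rational function of $x_n$ and $z$ on each idempotent, and
\[
\omega^2e(\bi,i)=\hat Q_{i_ni}(x_n,z)e(\bi,i),\qquad
\hat Q_{ji}(u,v)=\begin{cases}Q_{ji}(u,v)&j\ne i,\\-(u-v)^{-2}&j=i.\end{cases}
\]
For $y\in\A_{n+1}e_i$, let $y^\circ\in\A_n\Lz$ be obtained by discarding the terms whose permutation is not in $S_n$, and expanding the rest in $z^{-1}$. For $r\in R_ne_i$ and $r'\in e_iR_n$, we have $(r\tau_nr'e_i)^\circ=r(z-x_n)^{-1}r'$. So under \eqref{mackey}, the map $y\mapsto y^\circ$ takes values in $R_n\Lz$ and reduces to $f$ modulo $J_n$. We claim that
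\begin{equation}\label{Psi}
(T_ne_i)^\circ\equiv\Psi:=\sum_{\bi\in I^n}\kappa_i(z)\prod_{k=1}^n\hat Q_{i_ki}(x_k,z)\,e(\bi)\pmod{J_n\Lz}.
\end{equation}
This holds for $n=0$. For $n\ge1$, expand $T_n=\tau_nT_{n-1}\tau_n$ into four terms.
\begin{itemize}
\item The two terms containing one $\omega$ are discarded entirely.
\item The term without $\omega$ lies in $J_n\Lz$, because $T_{n-1}\in J_n$.
\item In $\omega T_{n-1}\omega$, only the part of $T_{n-1}$ supported on $S_{n-1}$ survives. Moving $\omega$ past this part exchanges the last two strands. On $e(\bi,i)$ the result is $(T_{n-1}e_i)^\circ\,\hat Q_{i_ni}(x_n,z)$.
\end{itemize}
Thus \eqref{Psi} follows by induction.

On a block of weight $\mu$, the series $\Psi$ is a non-zero scalar times a monic series of degree $\deg\kappa_i-\sum_kc_{ii_k}=-\mu_i$. Since $f(gt)=g\Psi$ for $g\in\bar R_n[z]$, the map $f$ is injective on $\ker\theta$, and $L=\bar R_n[z]\Psi$ is a complement to $O_{\mu_i}$ on this block. Lemma \ref{crit} gives (KM3). For $n=0$ we have $L=\kappa_iK[z]$, so $\Phi_i=\kappa_i$ on $V$ by Corollary \ref{bubble}.\qed

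\subsection{Proof of Theorem \ref{B}}\label{pfB}

Take $x$, $\eta$ and $\eps$ to be the direct sums of the maps for the two factors. Then (KM1) holds.

\step{The KLR relations.}
Let $\tilde R_n\subset\tilde\A_n$ be the KLR algebra of $\g\oplus\g$. Its labels are pairs $(i,a)\in I\times\{1,2\}$. We use the polynomials $P_{ij}$ within each copy of $I$, and the polynomial $1$ between the two copies. This algebra acts on $(E^1\oplus E^2)^n$: its crossing $\tilde\tau$ acts by the given crossing on $E^aE^a$, and by the identity map $E^1E^2=E^2E^1$ on the mixed summands. The central element
\[
\Delta=\sum_{\bi,\ba}\ \prod_{a_k=1,\ a_l=2}(x_k-x_l)\,e(\bi,\ba)
\]
acts invertibly, since $x_k$ is invertible and $x_l$ is nilpotent. So the action extends to $\tilde R_n[\Delta^{-1}]\subset\tilde\A_n$.

There is a homomorphism $\A_n\to\tilde\A_n$ which fixes $x_k$ and $s_k$ and sends $e(\bi)$ to $\sum_\ba e(\bi,\ba)$. By Theorem \ref{klr}, the image of $\tau_k$ is given on $e(\bi,\ba)$ by
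\begin{equation}\label{cross}
\tau_k\mapsto\begin{cases}\tilde\tau_k&a_k=a_{k+1},\\
\tilde\tau_kP_{i_ki_{k+1}}(x_k,x_{k+1})&a_k\ne a_{k+1},\ i_k\ne i_{k+1},\\
(x_{k+1}-x_k)^{-1}(1-\tilde\tau_k)&a_k\ne a_{k+1},\ i_k=i_{k+1}.\end{cases}
\end{equation}
So $R_n$ maps into $\tilde R_n[\Delta^{-1}]$. Defining $\tau$ by \eqref{cross} therefore gives (KM2), with the required action on $(E^1)^n$.

\step{The components of $\sigma$.}
Taking mates in \eqref{cross}, we find three kinds of non-zero component of $\sigma\colon E_iF_j\to F_jE_i$.
\begin{enumerate}
\item[(i)] The map $E_i^aF_j^a\to F_j^aE_i^a$ is the map $\sigma$ of $\C^a$.
\item[(ii)] For $a\ne b$, the map $E_i^aF_j^b\to F_j^bE_i^a=E_i^aF_j^b$ is $1$, $Q_{ij}(x,x')$ or $\pm(x-x')^{-1}$. Here $x'$ is the mate of the dot, acting on $F_j^b$. One of $x,x'$ is invertible and the other is nilpotent, so this map is invertible by \eqref{axes}.
\item[(iii)] For $i=j$ and $a\ne b$, there is a map $E_i^aF_i^a\to F_i^bE_i^b$. Its formula will not matter.
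\end{enumerate}
In particular, $\sigma$ is invertible when $i\neq j$.

\step{Localization.}
Let $i=j$. By the Yoneda lemma, it suffices to verify the conditions of Lemma \ref{crit} for the data \eqref{ABC}, with $T=T^1\otimes T^2$ and $M=M^1\otimes M^2$. Write
\[
A=A_1\oplus A_1'\oplus A_2\oplus A_2',\qquad B=B_1\oplus B_1'\oplus B_2\oplus B_2'.
\]
The subscript records the factor on which $E_i$ acts, and a prime means that $F_i$ acts on the other factor. The maps $\eps$ and $\eta$ do not involve the primed summands. These spaces are finite-dimensional, and $x$ is invertible for the subscript $1$ and nilpotent for the subscript $2$. So there are \emph{coprime} polynomials $h_1,h_2$ such that $h_a(x)$ kills the four spaces with subscript $a$.

The data $(A_a,B_a,C)$ are those of the action $\C^a$, tensored with a vector space. By Lemma \ref{crit} and Corollary \ref{bubble}, the corresponding map $\theta_a\colon N_a=A_a\oplus C[z]\to B_a$ is surjective, and $f$ maps its kernel isomorphically onto $\Phi^aC[z]$. Here $\Phi^a$ is the series $\Phi_i$ of $M^a$. The series $\Phi^1$ and $\Phi^2$ commute, since they act on different tensor factors of $C$.

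Let $\{a,b\}=\{1,2\}$. Inverting $h_a$ kills $A_a$ and $B_a$, so it turns $\ker\theta_a$ into $C[z,h_a^{-1}]$. Hence
\begin{equation}\label{unit}
\Phi^aC[z,h_a^{-1}]=C[z,h_a^{-1}].
\end{equation}
Next, the inclusion $N_a\oplus A_a'\subset N$ and the projection $B\to B_a\oplus B_a'$ are maps of $K[z]$-modules which become isomorphisms when $h_b$ is inverted. By (i)--(iii), the composite
\[
N_a\oplus A'_a\subset N\xrightarrow{\ \theta\ }B\to B_a\oplus B_a'
\]
is the direct sum of $\theta_a$ and the isomorphism (ii). So after inverting $h_b$, the map $\theta$ is surjective, $f$ is injective on its kernel, and
\[
L[h_b^{-1}]=\Phi^aC[z,h_b^{-1}]=\Phi^1\Phi^2C[z,h_b^{-1}].
\]
The last equality is \eqref{unit} for $b$.

Since $h_1$ and $h_2$ are coprime, these two localizations cover the affine line. Therefore $\theta$ is surjective, $f$ is injective on $\ker\theta$, and $L=\Phi^1\Phi^2C[z]$. The series $\Phi^1\Phi^2$ is monic of degree $-\la_i$, where $\la$ is the weight of $M$. Lemma \ref{crit} now gives (KM3), and Corollary \ref{bubble} shows that $\Phi^1\Phi^2$ is the bubble series of $M$.\qed

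\subsection{Proof of Theorem \ref{A}}\label{pfA}\leavevmode

\step{Reduction to finite $I$ and an algebraically closed field.}
A linear relation in $\U$ is a consequence of finitely many defining relations, so it already holds for a finite subset of $I$. The Grothendieck ring and $\dot{\mathbf U}$ are likewise direct limits over finite subsets of $I$, with $Y$ fixed. So we may assume that $I$ is finite.

Let $\Bbbk_0$ be the ring obtained from $\Z$ by adjoining the coefficients of the $Q_{ij}$ as indeterminates and inverting the $t_{ij}$. It is a domain, so it embeds in an algebraically closed field $K$. If $\B(w,w')$ is linearly independent over $K$, then it is linearly independent over $\Bbbk_0$, and so it is a basis by Theorem \ref{quoted}(3). The presentation of $\U$ commutes with base change, so $\B(w,w')$ is then a basis over every $\Bbbk$. Thus we may work over $K$.

\step{Reduction to upward strands.}
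Let $d(w,w')\in\Z(\!(q)\!)$ be the graded dimension of $\Hom(w1_\la,w'1_\la)$, and let $b(w,w')$ be the sum of $q^{\deg}$ over $\B(w,w')$. Since $\B(w,w')$ spans, we have $d\le b$ coefficientwise, and we must prove equality.

If $w$ and $w'$ contain only $E$'s, then $b(w,w')$ is either zero or the graded dimension of a space $e(\bj)R_ne(\bi)\otimes\Pi$. In this case $d=b$ by Proposition \ref{up}.

Moving the leftmost letter of $w$ to $w'$ by an adjunction multiplies $d$ and $b$ by the same power of $q$. So it is enough to treat $d(w)=d(\emptyset,w)$ and $b(w)=b(\emptyset,w)$, and we know that these agree for words of the form $F\cdots FE\cdots E$. By induction on the length of $w$, and on the number of pairs in which an $E$ is to the left of an $F$, it now suffices to show that $d$ and $b$ both satisfy
\begin{equation}\label{rec}
c(wE_iF_jw')-c(wF_jE_iw')=\delta_{ij}\,\frac{q_i^{1-\mu_i}-q_i^{1+\mu_i}}{1-q_i^2}\,c(ww').
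\end{equation}
Here $q_i=q^{d_i}$, and $\mu$ is the weight of the region just to the right of the displayed pair.

For $c=d$, this is (KM3). For $c=b$, first consider the matchings which do not join the two displayed letters. These correspond bijectively for the two words. Their minimal diagrams can be chosen to differ by one sideways crossing, which has degree $0$, so their contributions cancel. The other matchings exist only if $i=j$. They come from matchings for $ww'$ by inserting a cup, of degree $d_i(1-\mu_i)$ for the first word and $d_i(1+\mu_i)$ for the second, carrying any number of dots. They contribute the right side of \eqref{rec}. This proves non-degeneracy.

\step{The Grothendieck ring.}
For a field, apply Theorem \ref{quoted}(4). Let $\Bbbk$ be local, with residue field $k$. We show that reduction to $k$ is an isomorphism on Grothendieck rings.

It is surjective because the divided powers, which generate $\dot{\mathbf U}$, are cut out by nilHecke idempotents defined over $\Z$. For injectivity, suppose that two 1-morphisms have the same class over $k$. By the Krull--Schmidt theorem they are isomorphic over $k$. Lift an isomorphism and its inverse to $\Bbbk$. The two composites are congruent to $1$ modulo the maximal ideal, and they lie in degree zero endomorphism algebras, which are finitely generated $\Bbbk$-modules. So they are invertible by Nakayama's lemma, and the two 1-morphisms are isomorphic.\qed

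\end{document}
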